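\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The critical order of bilinear wave multipliers]
{The critical order of bilinear wave multipliers on local Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

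\begin{abstract}
For the bilinear Fourier multipliers $e^{i(|\xi|+|\eta|+|\xi+\eta|)}\sigma(\xi,\eta)$ with $\sigma\in S^m_{1,0}(\R^{2n})$, we determine the critical order $m$ for boundedness from $h^p\times h^q$ to $L^r_{\rm loc}$, where $1/r=1/p+1/q$. The result covers all exponents with $\min\{p,q\}\le1$ in every dimension $n\ge2$, and all $0<p,q\le\infty$ when $n=2$. We also show that this problem contains the cone multiplier problem in $\R^n$. For a range of $q$, the proof accordingly uses the local smoothing theorem for the wave equation.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

We work on $\R^n$ with $n\ge2$. The exponents $p,q,r\in(0,\infty]$ are always related by $1/r=1/p+1/q$. Further conventions are collected in Notation \ref{notation}.

The linear model for our problem is the fixed-time estimate of Peral \cite{P} and Miyachi \cite{M}, which Seeger--Sogge--Stein \cite{SSS} extended to Fourier integral operators. Its dyadic form is as follows.

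\begin{thmA}
Let $\psi\in C_0^\infty((0,\infty))$, $1\le p\le\infty$, and $\lambda\ge1$. Then $e^{i|D|}\psi(|D|/\lambda)$ has norm $O(\lambda^{(n-1)|1/p-1/2|})$ on $L^p$.
\end{thmA}

Let $S^m_{1,0}(\R^{2n})$ be the class of smooth $\sigma$ with $|\partial^\alpha\sigma(\zeta)|\le C_\alpha(1+|\zeta|)^{m-|\alpha|}$ for all $\alpha$. For such $\sigma$ and Schwartz functions $f,g$, put
\[
W_\sigma(f,g)(x)=\frac1{(2\pi)^{2n}}\iint e^{ix\cdot(\xi+\eta)}e^{i(|\xi|+|\eta|+|\xi+\eta|)}\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta .
\]
This operator lets two waves interact and then propagates the result. Operators without the factor $e^{i|\xi+\eta|}$ were studied by Grafakos--Peloso \cite{GP}, Rodr\'iguez-L\'opez--Rule--Staubach \cite{RRS1}, and Kato--Miyachi--Tomita \cite{KMT}. For $W_\sigma$, the first result is the following special case of \cite[Theorem 1.4]{RRS2}.

\begin{thmB}[Rodr\'iguez-L\'opez--Rule--Staubach]
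Let $1\le p,q,r\le\infty$ and
\[
m=-(n-1)\big(|1/p-1/2|+|1/q-1/2|+|1/r-1/2|\big).
\]
If $\sigma\in S^m_{1,0}(\R^{2n})$, then $W_\sigma$ maps $h^p\times h^q$ to $L^r$ (to $bmo$ if $r=\infty$).
\end{thmB}

Quasi-Banach targets are treated in \cite{BRRS}. The order in Theorem B charges each of the three factors with its full linear loss. Kato--Miyachi--Shida--Tomita \cite{KMST} showed that this can be wasteful.

\begin{thmC}[Kato--Miyachi--Shida--Tomita]
If $\sigma\in S^{-(n+1)/2}_{1,0}(\R^{2n})$, then $W_\sigma$ maps $h^1\times L^\infty$ to $L^1$ and $L^\infty\times L^\infty$ to $bmo$.
\end{thmC}

They ask for the sharp order as a function of $p$ and $q$ \cite[Section 1]{KMST}. We answer this question when at least one argument lies in a Hardy space with exponent at most $1$, and for all exponents in the plane.

\begin{defn}
The \emph{critical order} $m_c(p,q)$ is the supremum of those $m$ for which every $\sigma\in S^m_{1,0}(\R^{2n})$ satisfies
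\begin{equation}\label{local}
\|W_\sigma(f,g)\|_{L^r(B(0,1))}\le C_\sigma\|f\|_{h^p}\|g\|_{h^q}.
\end{equation}
\end{defn}

The estimate is local, as in \cite{GP,RRS1}. This is unavoidable when $r\le n/(n+1)$, because $e^{i|D|}F$ decays exactly like $|x|^{-n-1}$ if $F$ is a Schwartz function with nonzero integral. By symmetry we may assume $p\le q$. Define
\[
\beta_n(y)=\max\Big\{0,\ \ \frac n2y-\frac{n+1}4,\ \ (n-1)y-\frac n2,\ \ \Big(n-\frac12\Big)y-\frac{3n-1}4,\ \ n(y-1)\Big\}.
\]
Our main result is the following.

\begin{thm}\label{main}
Let $n\ge2$, $0<p\le1$, and $p\le q\le\infty$. Then
\[
m_c(p,q)=-\frac np+\frac{n-1}2-\beta_n\Big(\frac1q\Big).
\]
For $m<m_c(p,q)$, the estimate \eqref{local} holds with $L^r(\R^n)$ on the left if $r>n/(n+1)$. This global estimate holds for every $r$ if $|\cdot|$ is replaced in the phase by a smooth real radial function equal to $|\xi|$ for $|\xi|\ge1$.
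\end{thm}

For $n\ge3$, the five terms of $\beta_n$ are the largest, in the order written, on the intervals separated by
\[
y=\frac{n+1}{2n},\quad \frac{n-1}{2(n-2)},\quad \frac{n-1}2,\quad \frac{n+1}2 .
\]
The third interval is a point when $n=3$. In particular, the order $-(n+1)/2$ of Theorem C is critical for $h^1\times h^q$ precisely when $q\ge 2n/(n+1)$. For $p=q=1$ the critical order is $-(n-1/2)$ if $n\ge3$ and $-7/4$ if $n=2$, whereas adding the three linear losses gives $-5(n-1)/2$.

\begin{thm}\label{plane}
Let $n=2$ and $0<p\le q\le\infty$. Then
\[
m_c(p,q)=-\max\Big\{\frac12,\ \ \frac32-\frac2r,\ \ \frac2p-\frac12+\beta_2\Big(\frac1q\Big)\Big\},
\]
and the global statements of Theorem \ref{main} hold as well.
\end{thm}

Although $W_\sigma$ involves no integration in time, Theorem \ref{main} is tied to the cone multiplier. For $\chi,\psi\in C_0^\infty((0,\infty))$ and $M\ge1$, let $\cC_M$ be the operator on $\R^n=\R^{n-1}\times\R$ with multiplier
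\[
\psi(|\xi'|/M)\,\widehat\chi(\xi_n-|\xi'|).
\]
For $1\le q\le2$, let $\kappa(q)$ be the infimum of the $\kappa$ such that $\|\cC_M\|_{L^q\to L^q}=O(M^\kappa)$ for all $\chi,\psi$. Testing on plane waves and on bumps of width $1/M$ gives the familiar bound
\begin{equation}\label{kappa0}
\kappa(q)\ge\kappa_0(q):=\max\{0,\ (n-1)/q-n/2\}.
\end{equation}
The cone multiplier conjecture asserts equality. Call $\sigma$ \emph{balanced} if $|\xi|$, $|\eta|$, and $|\xi+\eta|$ are comparable on its support.

\begin{thm}\label{equiv}
Let $0<p\le1\le q\le2$. The critical order for the class of balanced symbols equals
\[
-\frac np+\frac{n-1}2-\kappa(q).
\]
\end{thm}

Thus the case $(p,q)=(1,2n/(n+1))$ of Theorem \ref{main} implies $\kappa(2n/(n+1))=0$. By de Leeuw's theorem, it therefore implies that Bochner--Riesz means of every positive order are bounded on $L^{2n/(n+1)}(\R^{n-1})$. So some deep input is needed, and we use Sogge's local smoothing estimate.

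\begin{thmD}[\cite{GWZ} for $d=2$; \cite{O} for all $d$, see also \cite{W}]
Let $d\ge2$, $s=2d/(d-1)$, $\psi\in C_0^\infty((0,\infty))$, and $\eps>0$. Then for $M\ge1$,
\[
\|e^{it|D|}\psi(|D|/M)f\|_{L^s(\R^d\times[1,2])}\le C M^\eps\|f\|_{L^s(\R^d)}.
\]
\end{thmD}

\begin{rem}
(1) Theorem D, with $d=n-1$, is used only in Theorem \ref{main}, and only for $n\ge3$ and $2n/(n+2)<q<2$. For $n\ge4$ it is at present a preprint, which we use as a black box. Everything else rests on published results.

(2) We make no claim about $m_c(p,q)$ when $n\ge3$ and $p,q>1$, and we do not decide the endpoint $m=m_c$ in general. Unlike in Theorem C, the endpoint estimate can fail; see Remark \ref{endpoint}.

(3) The kernel of $W_\sigma$ is singular on the triangles of circumradius $1$. When one vertex is fixed, this condition on the other two becomes the light cone of $S^{n-1}\times\R$. That accounts for the first and third terms of $\beta_n$. The other three terms come from two high frequencies producing a low one.

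(4) Local smoothing for time-averaged bilinear operators is considered in \cite{C}. That is a different problem from the fixed-time one treated here.
\end{rem}

Section \ref{prelim} reduces the sufficiency to a dyadic estimate. Section \ref{kernels} describes the kernels, and Section \ref{cone} compares them with the cone multiplier. The dyadic estimate is proved in Section \ref{suff}, and the necessary conditions in Section \ref{nec}.

\begin{notation}\label{notation}
We write $h^p$ for Goldberg's local Hardy space \cite{Go}, with $h^p=L^p$ for $1<p\le\infty$. We put $y=1/q$. The number $\eps>0$ is arbitrarily small, and $\lambda$ is the largest frequency present. The relation $A\lap B$ means $A\le C_\eps\lambda^{C\eps}B$ with $C$ independent of $\eps$. A function of three points $a,b,c$ is \emph{negligible} if it is $O(\lambda^{-N}(1+\diam\{a,b,c\})^{-N})$, where $N$ may be taken as large as we please. Negligible kernels contribute an arbitrary negative power of $\lambda$ to every norm below, and we discard them. Error terms in amplitudes are understood in the $C^\infty$ topology.
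\end{notation}

\section{Preliminaries}\label{prelim}

\subsection{The dyadic operators}
For dyadic $\lambda\ge2$ and a cutoff $\psi\in C_0^\infty((0,\infty))$, let
\[
K_\lambda=\big(e^{i|\xi|}\psi(|\xi|/\lambda)\big)^\vee .
\]
Let $K_1$ be any radial function with $\widehat K_1\in C_0^\infty$. Let $\widehat\Phi_\lambda$ be a smooth radial cutoff to a comparable annulus (a ball if $\lambda=1$), equal to $1$ on $\supp\widehat K_\lambda$. Given dyadic numbers $\lambda_a,\lambda_b,\lambda_c$, each with its own cutoff, define
\begin{align*}
k(a,b,c)&=\int K_{\lambda_a}(z-a)K_{\lambda_b}(z-b)K_{\lambda_c}(z-c)\,dz,\\
T(f,g)(c)&=\iint k(a,b,c)f(a)g(b)\,da\,db,\qquad T_0g(c)=\int k(0,b,c)g(b)\,db .
\end{align*}
Thus $T(f,g)=K_{\lambda_c}*\big((K_{\lambda_a}*f)(K_{\lambda_b}*g)\big)$. Let $\lambda$ and $\mu$ be the largest and the smallest of the three frequencies, and put $\delta=\mu/\lambda$. We assume that the two larger frequencies are comparable, since otherwise $k=0$. Put $\tilde f=\Phi_{\lambda_a}*f$ and $\tilde g=\Phi_{\lambda_b}*g$, so that $\|\tilde f\|_{L^p}\lesssim\|f\|_{h^p}$ and $\|\tilde g\|_{L^q}\lesssim\|g\|_{h^q}$.

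\begin{prop}\label{dyadic}
Let $0<p\le1$ and $p\le q\le\infty$. Then
\[
\|T(f,g)\|_{L^r}\lap\lambda^{n/p-(n-1)/2+\beta_n(y)}\|\tilde f\|_{L^p}\|\tilde g\|_{L^q}.
\]
If $1\le q\le2$ and $\delta\sim1$, then $\beta_n(y)$ may be replaced by $\kappa(q)$.
\end{prop}

\subsection{Reduction of the sufficiency to Proposition \ref{dyadic}}\label{reduction}
Let $\sigma\in S^m_{1,0}$, and insert dyadic partitions of unity in $\xi$, $\eta$, and $\xi+\eta$. There are $O(\log2\lambda)$ triples of frequencies with maximum $\lambda$, and $1+|\xi|+|\eta|\sim\lambda$ on the support of each. Following Coifman and Meyer \cite{CM}, we write there
\[
\sigma(\xi,\eta)=\sum_{\nu\in\mathbb Z^{2n}}\sigma_\nu e^{i\nu\cdot(\xi,\eta)/(C\lambda)},\qquad |\sigma_\nu|\lesssim\lambda^m(1+|\nu|)^{-N}.
\]
The exponentials only translate $f$ and $g$. For the smoothed phase, each term is an operator $T$. So Proposition \ref{dyadic} gives the global estimate whenever $m$ is below the order stated in Theorem \ref{main}.

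For the phase $|\cdot|$, each factor of frequency $1$ is in addition composed with $V=e^{i|D|}\widehat\Phi_1(D)$. The kernel of $V$ is $O((1+|x|)^{-n-1})$ by \cite[Lemma 3.3]{KMST}. Hence, on functions with spectrum in a fixed ball, $V$ is bounded on $L^s$ for $s>n/(n+1)$, and from $L^s$ to $L^{\max\{s,1\}}\cap L^\infty$ for every $s$; see \cite[Chapter 1]{T}. If $r>n/(n+1)$, nothing changes. Otherwise, when an input has frequency $1$ and exponent below $1$, we raise that exponent to $1$. This increases $r$. It does not increase the power of $\lambda$ in Proposition \ref{dyadic}, read symmetrically in $p$ and $q$. An output of frequency $1$ is estimated in $L^\infty$. H\"older's inequality on $B(0,1)$ now gives \eqref{local}.

For balanced symbols only triples with $\delta\sim1$ occur, and the same argument gives the sufficiency in Theorem \ref{equiv}.

\subsection{Randomization}
The necessary conditions use a form of Stein's argument \cite{S}. Here $\|\cdot\|$ is the norm of $h^q$ or of $L^q$.

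\begin{lem}\label{random}
Let $0<s\le q\le2$ and $|E|\sim1$. Let $U$ be a linear operator with $\|Ug\|_{L^s(E)}\le A\|g\|$ that commutes with a random isometry $\mathcal O$ of $\R^n$. Suppose that for some $g$ and every $c\in E$, the event $|Ug(\mathcal Oc)|\ge\tau$ has probability at least $1/J$. Then $\tau\lesssim AJ^{1/q}\|g\|$.
\end{lem}

\begin{proof}
Let $g^*=\sum_{j\le J+1}\pm g\circ\mathcal O_j$, with independent signs and isometries. Since $q\le2$, we have $\mathbb E\|g^*\|^q\lesssim J\|g\|^q$. For each $c\in E$, some $|Ug(\mathcal O_jc)|$ is at least $\tau$ with probability $\gtrsim1$. In that event $|Ug^*(c)|\ge\tau$ for at least half of the choices of signs. Hence $\tau^s\lesssim\mathbb E\|Ug^*\|_{L^s(E)}^s\le A^s(\mathbb E\|g^*\|^q)^{s/q}$.
\end{proof}

\section{Estimates for kernels}\label{kernels}

\subsection{A Gaussian formula}
We first write $K_\lambda$ as a superposition of Gaussians. Subordination of this kind was used by M\"uller and Seeger \cite{MS}.

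\begin{lem}\label{gauss}
For $\lambda\ge2$ and every $N$,
\[
K_\lambda(z)=\lambda^{(n+1)/2}\int e^{i\lambda s(1-|z|^2)/2}\psi^\sharp(s)\,ds+O\big(\lambda^{-N}(1+|z|)^{-N}\big),
\]
where $\supp\psi^\sharp\subset\supp\psi$ and $\psi^\sharp(s)=c_ns^{(n-1)/2}\psi(s)+O(\lambda^{-1})$ with $c_n\ne0$. In particular, $|K_\lambda(z)|\lesssim\lambda^{(n+1)/2}(1+\lambda|1-|z||)^{-N}$.
\end{lem}

\begin{proof}
Both $K_\lambda$ and the integral are of the size of the error unless $1/2<|z|<2$. There, polar coordinates and the asymptotics of Bessel functions give
\begin{equation}\label{bessel}
K_\lambda(z)=\lambda^{(n+1)/2}\int e^{i\lambda t(1-|z|)}\Big(c_n(t/|z|)^{(n-1)/2}\psi(t)+O(\lambda^{-1})\Big)dt+O(\lambda^{-N}).
\end{equation}
Substitute $t=s(1+|z|)/2$ and expand the amplitude in powers of $1-|z|^2$. Integration by parts in $s$ turns each power into a factor $\lambda^{-1}$ and an $s$-derivative.
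\end{proof}

From now on $\lambda$ is large, since bounded $\lambda$ is trivial. Rename $a,b,c$ as $P_1,P_2,P_3$, with frequencies $\lambda_1\sim\lambda_2\sim\lambda$ and $\lambda_3=\mu$. Let $2\ell=|P_1-P_2|$. In the plane of the triangle choose coordinates with $P_1=(-\ell,0)$, $P_2=(\ell,0)$, and $P_3=(u,H)$, $H\ge0$. Put
\[
\Pi=u^2+H^2-\ell^2=(P_3-P_1)\cdot(P_3-P_2).
\]

Suppose that $\mu\ge\lambda^\eps$. Then $k$ is negligible unless all sides are at most $3$. Apply Lemma \ref{gauss} to the three factors, with variables $s_j$, and write $\lambda_js_j=2\lambda s\,w_j$, where $w_1+w_2+w_3=1$. With $\bar P=\sum w_jP_j$ we have
\[
\sum w_j|z-P_j|^2=|z-\bar P|^2+Q(w),\qquad Q(w)=\sum_{i<j}w_iw_j|P_i-P_j|^2 .
\]
The integral in $z$ is therefore Gaussian. Setting $w_3=\delta v$ and $w_2-w_1=\omega$, we obtain
\begin{equation}\label{triple}
k=\lambda^{(n+2)/2}\mu^{(n+1)/2}\iiint e^{i\lambda s(1-Q(w))}A_0(s,v,\omega)\,ds\,dv\,d\omega .
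\end{equation}
The amplitude is bounded in $C_0^\infty$, and $s,v,w_1,w_2\sim1$ on its support. Direct computation gives
\begin{equation}\label{Qform}
1-Q(w)=1-\ell^2-\delta v\Pi+\delta^2v^2H^2+(\ell\omega+\delta vu)^2 .
\end{equation}
If $O$ is the circumcenter and $R$ the circumradius, then also $Q(w)=R^2-|\bar P-O|^2$. So the critical value of $Q$ is $R^2$, attained at the barycentric coordinates $w^*$ of $O$. Differentiating the critical value, we get
\begin{equation}\label{envelope}
\frac{\partial R^2}{\partial|P_i-P_j|^2}=w_i^*w_j^*,\qquad \nabla_{P_j}R^2=2w_j^*(P_j-O).
\end{equation}

Integration by parts in $s$ shows that $k$ is negligible if $Q\le3/4$ on the support. This happens when all sides are at most $3/2$, and also when $\ell\le1/2$ and $\delta$ is small. If $\ell\gtrsim1$, stationary phase in $\omega$ gives
\begin{equation}\label{double}
k=(\lambda\mu)^{(n+1)/2}\iint \exp\Big(is\Big[\lambda(1-\ell^2)-\mu\Pi v+\frac{\mu^2H^2}{\lambda}v^2\Big]\Big)A_1(s,v,\ell,u)\,ds\,dv,
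\end{equation}
where $A_1$ has bounded derivatives and $s,v\sim1$ on its support.

\subsection{Decomposition into pieces}
We split $k$ into $O(\log\lambda)$ \emph{pieces}, each with a scale $\rho\le1$.

If $\mu\le\lambda^{1/2+\eps}$, then $k$ is a single piece, which we call \emph{degenerate}. It has $\rho=1$ and no short side.

Otherwise put $\rho_0=\lambda^{1/2+\eps}/\mu$. Take a smooth radial $\chi_0$ equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge3/4$. Since $k$ is negligible when two sides are at most $3/4$, we have
\[
k=k\prod_{i<j}\big(1-\chi_0(P_i-P_j)\big)+\sum_{i<j}k\,\chi_0(P_i-P_j).
\]
The first term is a \emph{nondegenerate} piece with $\rho=1$ and no short side. In the other terms we call $P_iP_j$ the \emph{short side} and decompose $\chi_0$ smoothly and dyadically. This gives nondegenerate pieces, on which $|P_i-P_j|\sim\rho\gtrsim\rho_0$, and one degenerate piece, on which $|P_i-P_j|\lesssim\rho=\rho_0$.

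If the short side is $P_1P_2$, the piece is negligible unless $\delta\sim1$, and then we may relabel the vertices. So we always assume that the short side, if there is one, is $P_1P_3$. In all pieces we may then assume $\ell\gtrsim1$, and in the nondegenerate ones also $|P_2-P_3|\ge1/2$.

From now on $k$, $T$, and $T_0$ refer to one piece. Put
\[
\Lambda=\mu^2\rho^2/\lambda,\qquad S=(\lambda\mu)^{(n+1)/2}(1+\Lambda)^{-1/2}.
\]
Thus $\Lambda\lap1$ for degenerate pieces and $\Lambda\gtrsim\lambda^{2\eps}$ for the others. The variables
\[
\zeta_1=\frac{1-\ell^2}{\delta^2\rho^2},\qquad\zeta_2=\frac{\Pi}{\delta\rho^2},\qquad\zeta_3=\frac{|P_1-P_3|^2}{\rho^2}
\]
are affine functions of the three squared side lengths.

\begin{lem}\label{structure}
$(1)$ A degenerate piece satisfies $|k|\lap S$. It is negligible unless $|1-\ell|\lap\lambda^{-1}$, $|\Pi|\lap\mu^{-1}$, and $\diam\{a,b,c\}\lap1$.

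$(2)$ A nondegenerate piece has the form
\[
k=S\int e^{i\Lambda sF(\zeta)}A(s,\zeta)\,ds,\qquad F=\frac{1-R^2}{\delta^2\rho^2}.
\]
On a neighborhood of fixed size of the support of $A$, the functions $A$ and $F$ have bounded derivatives, and
\[
s,\zeta_1,\zeta_2,\zeta_3\sim1,\qquad H\sim\rho,\qquad w_j^*\sim\lambda_j/\lambda .
\]
We may assume that $|F|$ is less than any fixed constant on the support.
\end{lem}

\begin{proof}
(1) Suppose first that $\mu\ge\lambda^\eps$. In \eqref{double}, the coefficient of $v^2$ is $\lap1$. If $\mu|\Pi|$ exceeds $\lambda^{C\eps}$, integrate by parts in $v$. If it does not, but $\lambda|1-\ell^2|$ exceeds a larger such power, integrate by parts in $s$.

If $\mu<\lambda^\eps$, apply Lemma \ref{gauss} to the first two factors only. Now $w_1+w_2=1$, we may assume $\ell\le2$, and
\[
k=\lambda^{(n+2)/2}\iint e^{i\lambda s(1-\ell^2+\ell^2\omega^2)}A_0(s,\omega)\big(e^{i|D|^2/(4\lambda s)}K_\mu\big)(w_1P_1+w_2P_2-P_3)\,ds\,d\omega .
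\]
The last factor is $O(\mu^n(1+\diam\{a,b,c\})^{-N})$. Each $\omega$-derivative of it costs $\mu$, and each $s$-derivative costs a constant. Stationary phase in $\omega$ and integration by parts in $s$ give
\[
|k|\lesssim\lambda^{(n+1)/2}\mu^n(1+\lambda|1-\ell^2|)^{-N}(1+\diam\{a,b,c\})^{-N}.
\]
This implies the claim, because $\mu\lap1$.

(2) We have $u+\ell=\rho^2(\zeta_3-\delta\zeta_2)/(2\ell)$, and therefore
\[
\zeta_0:=H^2/\rho^2=\zeta_3-\rho^2(\zeta_3-\delta\zeta_2)^2/(4\ell^2).
\]
So $\ell$, $u$, $\zeta_0$, and the cutoffs defining the piece are smooth functions of $\zeta$, uniformly on bounded sets. The phase in \eqref{double} is $\Lambda s(\zeta_1-\zeta_2v+\zeta_0v^2)$, with $0\le\zeta_0\le\zeta_3\sim1$. By integration by parts, the piece is negligible unless, for some $v\sim1$,
\[
\zeta_2=2\zeta_0v+O(\Lambda^{-1/4}),\qquad\zeta_1=\zeta_0v^2+O(\Lambda^{-1/4}).
\]
In that case $|(u+\ell)(u-\ell)|=|\Pi-H^2|\lesssim\rho^2(\zeta_0+\Lambda^{-1/4})$. If $\zeta_0$ were small, then $|P_1-P_3|\sim\rho$ and $|P_2-P_3|\ge1/2$ would give $|u+\ell|\gtrsim\rho$ and $|u-\ell|\gtrsim1$, a contradiction. Hence $\zeta_0,\zeta_1,\zeta_2\sim1$.

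Stationary phase in $v$ now gives the formula, with $F=\zeta_1-\zeta_2^2/(4\zeta_0)$. The piece is negligible unless the critical point $w^*$ is close to the support of $A_0$, which gives $w_j^*\sim\lambda_j/\lambda$. It is also negligible where $|F|\gtrsim1$.
\end{proof}

Put $\rho_*=\rho$ if the short side is $ab$, and $\rho_*=1$ otherwise.

\begin{lem}\label{size}
Every piece has the following properties.

$(1)$ $|k|\lap S$. For fixed $a,b$, it is negligible for $c$ outside a set of measure $\lap\lambda_c^{-1}$. This measure is $\lap\rho^{n-1}\lambda_c^{-1}$ unless the short side is $ab$.

$(2)$ If the short side is $ab$, then $k$ is negligible unless $\big||c-a|-2\big|\lap\rho$.

$(3)$ $\|T_0\|_{L^2\to L^2}\lesssim\lambda^{(n+1)/2}\delta^{1/2}$.
\end{lem}

\begin{proof}
(1) If there is a short side other than $ab$, then $c$ lies in a ball of radius $O(\rho)$. For a degenerate piece, Lemma \ref{structure} (1) puts $c$ within distance $\lap\lambda_c^{-1}$ of a sphere of radius $\sim1$. For a nondegenerate piece, we have $|1-R^2|\lap\lambda^{-1}$, and $|\nabla_cR^2|\sim\lambda_c/\lambda$ by \eqref{envelope}. The level sets of $R$ in $c$ lie in quartic hypersurfaces, so they have area $O(t^{n-1})$ in any ball of radius $t$. The coarea formula gives the claim.

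(2) Here $c=P_2$, $|a-P_1|\lesssim\rho$, and $|1-\ell|\lap\rho^2+\lambda^{-1}\lesssim\rho$.

(3) The cutoffs defining the pieces are superpositions of characters with bounded total mass. So it suffices to treat $g\mapsto K_{\lambda_c}*(K_{\lambda_a}\cdot(K_{\lambda_b}*g))$. If $\lambda_a=\mu$, use $\|K_\mu\|_{L^\infty}\lesssim\mu^{(n+1)/2}$. If $\lambda_b=\mu$, then $K_{\lambda_b}*g$ has spectrum in a ball of radius $O(\mu)$. By Lemma \ref{gauss}, the mean of $|K_{\lambda_a}|^2$ over any ball of radius $1/\mu$ is $O(\lambda^{n+1}\delta)$, and the bound follows from the local Bernstein inequality. The case $\lambda_c=\mu$ is the transpose of this one.
\end{proof}

\section{Comparison with the cone multiplier}\label{cone}

\subsection{Cone kernels}
For $X=(X',X_n)$ and $Y=(Y',Y_n)$, put $\varphi(X,Y)=X_n-Y_n-|X'-Y'|$. A \emph{cone kernel} is a function
\[
M^{n/2}\int e^{iMs\varphi(X,Y)}A(s,X,Y)\,ds,
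\]
with $A$ in a bounded subset of $C_0^\infty(\{s\ne0,\ X'\ne Y'\})$. Replacing $\varphi$ by a smooth nonvanishing multiple does not change this class. By \eqref{bessel} in dimension $n-1$, the kernel of $\cC_M$ is locally a cone kernel, up to $O(M^{-N})$. Near $\varphi=0$ its amplitude is
\[
c_{n-1}\,\chi(X_n-Y_n)\big(s/|X'-Y'|\big)^{(n-2)/2}\psi(s)+O(M^{-1}).
\]
The next lemma lets us pass between any two elliptic families of cone kernels.

\begin{lem}\label{span}
Let $U,V$ be small balls, and let $\Theta(X,Y)$ and $\Theta_0(s,X,Y)$ be smooth and nonvanishing. Suppose that for each $\psi\in C_0^\infty((0,\infty))$ we have a kernel $k_\psi$ which, on $U\times V$ and up to $O(M^{-N})$, is a cone kernel with amplitude $\Theta_0\,\psi(s\Theta)+O(M^{-1})$. Assume that this amplitude is supported where $s\Theta\in\supp\psi$, and that the errors are controlled by seminorms of $\psi$. Then every cone kernel whose amplitude is compactly supported in $\{s\Theta>0\}\cap(\R\times U\times V)$ equals
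\[
\sum_\nu\chi_\nu(X)\tilde\chi_\nu(Y)k_{\psi_\nu}(X,Y)+O(M^{-N}).
\]
Here $\chi_\nu,\tilde\chi_\nu$ are uniformly bounded, and the $\psi_\nu$ have a common compact support and rapidly decreasing seminorms.
\end{lem}

\begin{proof}
Write $A/\Theta_0=\tilde A(s\Theta,X,Y)$, expand $\tilde A$ in a Fourier series in $(X,Y)$, and insert cutoffs in $X$ and in $Y$. This gives the representation up to $M^{-1}$ times a cone kernel of the same kind. Iterate finitely many times.
\end{proof}

Take for $k_\psi$ the kernel of $\cC_M$, and use complex conjugation for the other sign of $s$. We conclude that
\begin{equation}\label{conebound}
\text{every cone kernel has norm $O(M^{\kappa(q)+\eps})$ on $L^q$, for $1\le q\le2$.}
\end{equation}

We now transfer this bound to $S^{n-1}\times\R$ by Penrose's conformal map. For $\theta=(\theta',\theta_n)\in S^{n-1}$, let
\[
\Omega(\theta,\alpha)=\theta_n+\cos\alpha,\qquad \mathcal P(\theta,\alpha)=(\theta',\sin\alpha)/\Omega(\theta,\alpha).
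\]
The map $\mathcal P$ is a local diffeomorphism where $\Omega>0$. For $X=\mathcal P(\theta_c,\alpha_c)$ and $Y=\mathcal P(\theta_b,-\alpha_b)$, expanding the squares gives
\begin{equation}\label{penrose}
(X_n-Y_n)^2-|X'-Y'|^2=\frac{2\big(\theta_b\cdot\theta_c-\cos(\alpha_b+\alpha_c)\big)}{\Omega(\theta_b,\alpha_b)\,\Omega(\theta_c,\alpha_c)} .
\end{equation}

\begin{lem}\label{sphere}
Let $1\le q\le2$, $M\ge1$, $0<t\lesssim1$, and $\psi\in C_0^\infty(\R\setminus\{0\})$. Let $I_b,I_c\subset[0,\pi/2]$ be such that $\alpha_b+\alpha_c\sim t$ and $\pi-\alpha_b-\alpha_c\gtrsim1$ on $I_b\times I_c$. Then the kernel
\begin{equation}\label{model}
\int \exp\Big(iMt^{-2}s\big[\theta_b\cdot\theta_c-\cos(\alpha_b+\alpha_c)\big]\Big)\psi(s)\,ds
\end{equation}
has norm $O(t^nM^{\kappa(q)-n/2+\eps})$ from $L^q(S^{n-1}\times I_b)$ to $L^q(S^{n-1}\times I_c)$.
\end{lem}

\begin{proof}
Partition both spaces into cells whose diameter is a small multiple of $t$. Let $\vartheta$ be the angle between $\theta_b$ and $\theta_c$. Consider the pairs of cells on which $\vartheta$ exceeds $\alpha_b+\alpha_c$ by a small multiple of $t$. There the kernel is $O((M\vartheta^2/t^2)^{-N})$, so by Schur's test these pairs contribute $O(t^nM^{-N})$.

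Each cell belongs to $O(1)$ of the remaining pairs, so it suffices to treat one pair. Rotate so that the north pole is the midpoint of the two cells on the sphere. Shift $\alpha_b$ and $\alpha_c$ by opposite amounts so that they become nearly equal. Both polar angles and both $\alpha$'s then stay away from $\pi/2$, so $\Omega\sim1$ and $X_n-Y_n\sim t$. After dilation by $1/t$, \eqref{penrose} shows that the kernel is $M^{-n/2}$ times a cone kernel, up to $O(M^{-N})$. Apply \eqref{conebound}. The dilation contributes the factor $t^n$.
\end{proof}

\subsection{The nondegenerate pieces}
Write $w_a=\lambda_a/\lambda$, and similarly $w_b$ and $w_c$. Let $\rho_b=\rho$ if the short side is $ab$, and $\rho_b=1$ otherwise. Define $\rho_c$ in the same way with $ac$. For $a=0$ we then have $|b|\sim\rho_b$ and $|c|\sim\rho_c$.

\begin{prop}\label{nondeg}
Let $1\le q\le2$ and $\kappa=\kappa(q)$. For a nondegenerate piece,
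\begin{align*}
\|T_0\|_{L^q\to L^1}\lap{}&\lambda^{(n+1)/2+\kappa}\,w_a^{(n-1)/2}\,w_b^{\kappa+3/2-y}\,w_c^{\kappa+1/2-y}\\
&\times\rho^{2\kappa+2-2y}\,\rho_b^{(n-2)(1-y)-n/2-\kappa}\,\rho_c^{n/2-2-\kappa}.
\end{align*}
\end{prop}

\begin{proof}
\emph{Step 1: coordinates.} Let $a=0$ and define
\[
(z_1,z_2,z_3)=
\begin{cases}
(\zeta_1,\ \zeta_3,\ \zeta_2)&\text{if }a=P_1,\\
(\zeta_1,\ \zeta_3-2\delta\zeta_2+4\delta^2\zeta_1,\ \zeta_2)&\text{if }a=P_2,\\
(\zeta_3,\ \zeta_2-2\delta\zeta_1,\ \zeta_1)&\text{if }a=P_3.
\end{cases}
\]
These linear changes of variables are uniformly invertible. Use the identity $|P_1-P_3|^2+|P_2-P_3|^2=2\Pi+4\ell^2$. It shows in each case that $(z_1,z_2)$ is an invertible affine function of $(|b|^2,|c|^2)$. When these are fixed, $z_3$ is an affine function of $b\cdot c$ with slope of size $w_bw_c/(\delta\rho)^2$. By \eqref{envelope}, $\partial F/\partial(b\cdot c)$ has the same size. Hence $|\partial F/\partial z_3|\sim1$. After a finite partition of unity, the set $F=0$ is therefore a graph $z_3=G(z_1,z_2)$, where $G$ has bounded derivatives.

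\emph{Step 2: geometry.} On this graph $R=1$, and the triangle is acute because all $w_j^*>0$. Write
\[
b=2\cos\alpha_b\,\theta_b,\qquad c=2\cos\alpha_c\,\theta_c,\qquad 0<\alpha_b,\alpha_c<\pi/2 .
\]
The angles at $c$, $b$, and $a$ are $\pi/2-\alpha_b$, $\pi/2-\alpha_c$, and $\alpha_b+\alpha_c$. The area of the triangle is $\ell H\sim\rho$. The barycentric coordinate of $O$ at a vertex with angle $\vartheta$ is $\sin2\vartheta$ divided by twice the area. Hence
\begin{equation}\label{angles}
\rho_b\alpha_b\sim\rho w_c,\qquad\rho_c\alpha_c\sim\rho w_b,\qquad\alpha_b+\alpha_c\sim t:=\rho/(\rho_b\rho_c).
\end{equation}
Let $I_b$ and $I_c$ be the sets of values of $\alpha_b$ and $\alpha_c$ that occur. One of $\rho_b,\rho_c$ equals $1$, so these sets satisfy the hypotheses of Lemma \ref{sphere}.

\emph{Step 3: reduction to \eqref{model}.} The function $b\cdot c-|b||c|\cos(\alpha_b+\alpha_c)$ is affine in $z_3$ and vanishes on the graph. Also $|b|/\rho_b$ and $|c|/\rho_c$ are smooth positive functions of $z$. Therefore
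\[
\tilde z_3=\frac{w_bw_c\rho_b\rho_c}{(\delta\rho)^2}\big[\theta_b\cdot\theta_c-\cos(\alpha_b+\alpha_c)\big]
\]
can replace $z_3$ as a coordinate, and $F$ is a nonvanishing multiple of $\tilde z_3$, with uniform bounds on all derivatives. Absorb this multiple into $s$. Remove the dependence of the amplitude on $\tilde z_3$ by Taylor expansion and integration by parts, as in Lemma \ref{gauss}. Then apply Fourier inversion in $(z_1,z_2)$. Each character of $(z_1,z_2)$ is a unimodular function of $b$ times one of $c$. So, up to such factors and a negligible error, $k$ is $S$ times a rapidly convergent superposition of kernels \eqref{model} restricted to $I_b\times I_c$. Their parameter is
\[
M=\lambda w_bw_c\rho^2/(\rho_b\rho_c),\qquad \Lambda\lesssim M\lesssim\lambda .
\]

\emph{Step 4: the norm.} By \eqref{angles}, we have $db\sim J_b\,d\theta_bd\alpha_b$ and $dc\sim J_c\,d\theta_cd\alpha_c$, where
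\[
J_b=\rho_b^{n-2}\rho w_c,\qquad J_c=\rho_c^{n-2}\rho w_b .
\]
Moreover $|I_c|\lesssim\rho w_b$. This follows from \eqref{angles} if $\rho_c\sim1$. If $\rho_c=\rho$ is small, then $\cos\alpha_c\sim\rho$ and $w_b\sim1$, so it holds again. Thus $c$ ranges over a set of measure $\lesssim J_c\rho w_b$. Lemma \ref{sphere} and H\"older's inequality give
\[
\|T_0\|_{L^q\to L^1}\lap S\,t^nM^{\kappa-n/2}J_b^{1-y}J_c^{\,y}(J_c\rho w_b)^{1-y}.
\]
Finally, $S\sim\lambda^{n+1/2}(w_aw_bw_c)^{(n-1)/2}\rho^{-1}$ and $t^nM^{-n/2}=(\lambda w_bw_c\rho_b\rho_c)^{-n/2}$. Substituting these gives the claim.
\end{proof}

\subsection{The value of $\kappa(q)$}\label{value}
The operator $\cC_M$ sends $G$ to
\[
\int\chi(X_n-t)\,e^{i(X_n-t)|D'|}\psi(|D'|/M)G(\cdot,t)\,dt .
\]
Let $n\ge3$ and $q_0=2(n-1)/n$. Split $G$ into unit intervals of $t$. Minkowski's inequality and a rescaled form of Theorem D show that $\cC_M$ has norm $O(M^\eps)$ on $L^{q_0'}$, and hence on $L^{q_0}$. Interpolation with the $L^2$ bound and with the kernel bound $O(M^{(n-2)/2})$ on $L^1$ gives $\kappa=\kappa_0$ on $[1,2]$. For $q\le2n/(n+2)$, the same equality follows in the same way from the local smoothing estimates of Bourgain--Demeter \cite{BD}. For $n=2$ we have $q_0=1$, and $\kappa=0$ is trivial.

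\section{Proof of the sufficiency}\label{suff}

We prove Proposition \ref{dyadic} for each piece.

\subsection{Reduction to point masses}\label{atoms}
By the sampling theorem and the Plancherel--P\'olya inequality \cite[Section 1.3]{T}, we may replace $f$ in the full operator by point masses $f_a$ on a lattice of mesh $\sim1/\lambda_a$, with
\[
\|(f_a)\|_{\ell^p}\lesssim\lambda^{n(1/p-1)}\|\tilde f\|_{L^p}.
\]
We replace $g$ by $\tilde g$, and if $q\le1$ we sample it in the same way. We do this before splitting into pieces.

Divide $\R^n$ into cubes $U$ of side $\rho_*$, and let $T_U$ be the contribution of the points $a\in U$. It involves only those $b$ that lie in a dilate $U^*$ of $U$ by a factor $\lap1$. By Lemma \ref{size} (2), $T_U$ lives on a set of measure $\lap\rho_*$. If $q\ge1$, then H\"older's inequality and $1/r-1\ge y$ give
\[
\|T_U\|_{L^r}\lap\rho_*^{\,y}\|T_U\|_{L^1}\le\rho_*^{\,y}\,\|T_0\|_{L^q\to L^1}\|(f_a)\|_{\ell^p(U)}\|\tilde g\|_{L^q(U^*)} .
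\]
If $p\le q\le1$, we use instead $\|T_U\|_{L^r}\lap\rho_*^{1/p}\|T_U\|_{L^q}$ and the $q$-triangle inequality in both $a$ and $b$. Since $r\le1$, we can sum the $r$-th powers over $U$ and apply H\"older's inequality. The constant in Proposition \ref{dyadic} is therefore at most
\begin{align}
&\lambda^{n/p-(n-1)/2}\,\cN(y),\quad\text{where }\ \cN(y)=\lambda^{-(n+1)/2}\rho_*^{\,y}\|T_0\|_{L^q\to L^1},&&\text{if }q\ge1,\label{big}\\
&\lambda^{n(1/p+y-2)}\,\rho_*\sup_{a,b}\|k(a,b,\cdot)\|_{L^q},&&\text{if }q\le1,\label{small}
\end{align}
up to a factor $\lap1$. By the Riesz--Thorin theorem, $\cN$ is log-convex on $[0,1]$.

\subsection{The case $q\le1$}
Since $(n-1)y\ge1$, Lemma \ref{size} (1) gives $\rho_*\|k(a,b,\cdot)\|_{L^q}\lap\rho S\lambda_c^{-y}$. Moreover,
\[
\rho S\le(\lambda\mu)^{(n+1)/2}\min\{1,\lambda^{1/2}/\mu\},
\]
and the right side increases with $\mu$. So \eqref{small} is
\begin{equation}\label{qsmall}
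\lap\lambda^{n(1/p+y-2)}(\lambda\lambda_c)^{(n+1)/2}\lambda_c^{-y}\min\{1,\lambda^{1/2}/\lambda_c\}.
\end{equation}
This is largest at one of $\lambda_c=\lambda$, $\lambda^{1/2}$, or $1$. These values give the third, fourth, and fifth terms of $\beta_n$, respectively.

\subsection{The case $q\ge2$}
Lemma \ref{size} (2), (3) and the Cauchy--Schwarz inequality give
\begin{equation}\label{half}
\cN(1/2)\lap\delta^{1/2}\rho_* .
\end{equation}
In particular $\|T_0\|_{L^2\to L^1}\lap\lambda^{(n+1)/2}$. Only $|b|\lap1$ matters, so $\cN(y)\lap1$ for $y\le1/2$, as required.

\subsection{The case $1\le q\le2$}
By Lemma \ref{size} (1),
\begin{equation}\label{one}
\cN(1)\lap\lambda^{-(n+1)/2}S\lambda_c^{-1}\times
\begin{cases}\rho&\text{if the short side is }ab,\\ \rho^{n-1}&\text{otherwise.}\end{cases}
\end{equation}
Put $y_0=1/q_0=n/(2(n-1))$. Then $\kappa_0(q)=(n-1)(y-1/2)-1/2$ for $y\ge y_0$, and $\kappa_0(q)=0$ for $y\le y_0$.

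\smallskip
\emph{Degenerate pieces.} Here $\mu\rho\lap\lambda^{1/2}$. We interpolate between \eqref{half} and \eqref{one}, in three cases.

(i) Let $c=P_3$, and put $\bar\delta=\max\{\delta,\lambda^{-1/2}\}$. Then $\cN(1)\lap\mu^{(n-1)/2}\rho^{n-1}\lap\bar\delta^{-(n-1)/2}$. Hence
\begin{equation}\label{low}
\cN(y)\lap\bar\delta^{\,(n+1)/2-ny}\le\max\{1,\ \lambda^{ny/2-(n+1)/4}\}.
\end{equation}

(ii) Let $c\ne P_3$, and suppose that $ab$ is not the short side. Then $\cN(1)\lap\mu^{(n+1)/2}\rho^{n-1}/\lambda\lap\delta^{-(n-3)/2}$. Since $\delta\ge1/\lambda$,
\[
\cN(y)\lap\delta^{1/2-(n-2)(y-1/2)}\le\lambda^{\kappa_0(q)}.
\]

(iii) Let the short side be $ab$. Then $\cN(1)\lap\rho\,\delta^{(n+1)/2}\lambda^{(n-1)/2}$, so
\[
\cN(y)\lap\rho\,\delta^{1/2+n(y-1/2)}\lambda^{(n-1)(y-1/2)}.
\]
For $y\ge y_0$ the exponent of $\delta$ is at least $1$, and $\rho\delta\lap\lambda^{-1/2}$. Hence $\cN(y)\lap\lambda^{\kappa_0(q)}$. For $y\le y_0$ the same bound follows by interpolation with \eqref{half}.

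\smallskip
\emph{Nondegenerate pieces.} Here $w_c\gtrsim\lambda^{-1/2}$. Let $n\ge3$, and multiply the bound of Proposition \ref{nondeg} by $\rho_*^{\,y}=\rho_b^{\,y}$. The total exponent of $\rho$ is
\[
\begin{cases}
\kappa+n/2-(n-1)y&\text{if the short side is }ab,\\
\kappa+n/2-2y&\text{if the short side is }ac,\\
2\kappa+2-2y&\text{otherwise.}
\end{cases}
\]
All three are nonnegative by \eqref{kappa0}. So are the exponents of $w_a$ and $w_b$. Thus
\begin{equation}\label{nd}
\cN(y)\lap\lambda^{\kappa(q)}w_c^{\kappa(q)+1/2-y}.
\end{equation}
If $n=2$, then \eqref{one} gives $\cN(1)\lap\delta^{1/2}/w_c\lesssim w_c^{-1/2}$, which is \eqref{nd} at $y=y_0=1$.

If $\delta\sim1$, these bounds give $\cN(y)\lap\lambda^{\kappa(q)}$ for every piece; for $n=2$ we interpolate with \eqref{half}. This proves the second assertion of Proposition \ref{dyadic}, without using Theorem D.

For the first assertion we use $\kappa=\kappa_0$ from Subsection \ref{value}. If $y\ge y_0$, then \eqref{nd} is largest at $w_c\sim1$ or at $w_c\sim\lambda^{-1/2}$. Hence
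\[
\cN(y)\lap\max\{\lambda^{(n-1)y-n/2},\ \lambda^{ny/2-(n+1)/4}\}.
\]
If $y\le y_0$, we interpolate between $\cN(y_0)\lap w_c^{1/2-y_0}$ and $\cN(1/2)\lap w_c^{1/2}$. This gives $\cN(y)\lap w_c^{(n+1)/2-ny}$, which is bounded by the right side of \eqref{low}. In all cases $\cN(y)\lap\lambda^{\beta_n(y)}$, and Proposition \ref{dyadic} is proved. \qed

\subsection{The plane}
Let $n=2$, and let $T$ be the full dyadic operator again. By Subsection \ref{reduction}, the sufficiency in Theorem \ref{plane} follows from the corresponding bound for $T$. For $p\le1$ this is Proposition \ref{dyadic}. For $r\ge1$ it follows from Theorem A and H\"older's inequality. There remains the triangle of points $(1/p,1/q)$ with vertices $(\frac12,\frac12)$, $(1,0)$, $(1,1)$.

At $(\frac12,\frac12)$, Theorem A bounds the norm of $T$ by $\lambda_c^{1/2}$. At $(1,1)$, \eqref{qsmall} bounds it by $\lambda^2\lambda_c^{-1/2}$. Multilinear complex interpolation \cite[Section 7.2]{G} gives the bound $\lambda$ at $(\frac34,\frac34)$. We now have the exponents $\frac12,\frac32,\frac32,1,\frac74$ at the points
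\[
(\tfrac12,\tfrac12),\quad(1,0),\quad(1,\tfrac34),\quad(\tfrac34,\tfrac34),\quad(1,1).
\]
Interpolating among the first four points gives $2/p-1/2$ for $1/q\le3/4$. Interpolating among the last three gives $2/p+1/q-5/4$ for $1/q\ge3/4$. These are the required exponents. \qed

\section{Necessary conditions}\label{nec}

Assume that \eqref{local} holds for all $\sigma\in S^m_{1,0}$. In Subsections \ref{first} and \ref{third} we need this only for balanced $\sigma$. By the closed graph theorem, the constant is bounded by a seminorm of $\sigma$. By translation invariance, the estimate holds on every unit ball. We mostly take $f=\Phi_\lambda$, for which $\|f\|_{h^p}\lesssim\lambda^{n-n/p}$. Put
\[
\gamma=-m-n/p+(n-1)/2 .
\]
We must show that $\gamma\ge\beta_n(y)$. The arguments below work for every $p$.

\subsection{The first term, and Theorem \ref{equiv}}\label{first}
Take $\lambda_a=\lambda_b=\lambda_c=\lambda$ and
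\[
\sigma=\lambda^m\psi_a(|\xi|/\lambda)\psi_b(|\eta|/\lambda)\psi_c(|\xi+\eta|/\lambda),
\]
so that $W_\sigma=\lambda^mT$. For $q\ge1$, the hypothesis of the next proposition then holds with $s=r$.

\begin{prop}\label{converse}
Let $1\le q\le\infty$ and $0<s\le q$. Suppose that, for equal frequencies and all cutoffs,
\[
\|T_0g\|_{L^s(B(0,3))}\lesssim\lambda^{(n+1)/2+\gamma}\|g\|_{L^q}\qquad(\supp g\subset B(0,3)),
\]
with a constant controlled by seminorms of the cutoffs. Then $\gamma\ge0$, and $\gamma\ge\kappa(q)$ if $q\le2$.
\end{prop}

\begin{proof}
Near an equilateral triangle with $R=1$, stationary phase in \eqref{triple} gives
\begin{equation}\label{equilateral}
k(0,b,c)=\lambda^{n+1/2}\int e^{i\lambda t(1-R^2)}\Big(\Theta_0(t,b,c)\prod_j\psi_j(2tw_j^*)+O(\lambda^{-1})\Big)dt .
\end{equation}
Here $\Theta_0$ is nonvanishing and has constant argument. Take $\psi_b=\psi_c=1$ on a sufficiently large interval, and let $\psi_a$ be arbitrary.

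By the proof of Proposition \ref{nondeg} and by \eqref{penrose}, there are local coordinates $X(c)$ and $Y(b)$ in which $1-R^2$ is a nonvanishing multiple of $\varphi(X,Y)$. So the kernels $\lambda^{-(n+1)/2}k(0,b,c)$ satisfy the hypothesis of Lemma \ref{span} with $M=\lambda$. Using also complex conjugation, we see that every cone kernel supported near one particular pair $(X_0,Y_0)$ has norm $O(\lambda^\gamma)$ from $L^q$ to $L^s$.

Translations, dilations, and orthogonal maps of $\R^{n-1}$ carry $(X_0,Y_0)$ to any pair with $X_n-Y_n=|X'-Y'|>0$. The kernel of $\cC_\lambda$ is negligible away from a compact set of such differences $X-Y$. A partition of unity therefore gives
\begin{equation}\label{coneloc}
\|\cC_\lambda G\|_{L^s(B(0,1))}\lesssim\lambda^\gamma\|G\|_{L^q}.
\end{equation}
Testing on a cutoff of $e^{i\lambda(X_1+X_n)}$ shows that $\gamma\ge0$.

Let $q\le2$, and let $G$ be supported in a unit cube. Then $\cC_\lambda G$ is negligible outside a fixed ball $B'$. Apply Lemma \ref{random} to \eqref{coneloc}, with translations distributed uniformly in a larger ball. This yields
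\begin{equation}\label{weak}
\tau\,\big|\{X\in B':|\cC_\lambda G(X)|\ge\tau\}\big|^{1/q}\lesssim\lambda^\gamma\|G\|_{L^q}.
\end{equation}
Since $|\cC_\lambda G|\le\lambda^C\|G\|_{L^q}$, only $O(\log\lambda)$ dyadic levels $\tau$ matter. Summing over these levels and over the unit cubes gives $\kappa(q)\le\gamma$.
\end{proof}

This completes the proof of Theorem \ref{equiv}, and it gives $\gamma\ge0$ for $q\ge1$. The other four terms of $\beta_n$ are negative for $q>2$, and the fifth is positive for $q<1$. So it remains to obtain these four terms for $q\le2$.

We apply Lemma \ref{random} with random rotations to $W_\sigma(\Phi_\lambda,\cdot)$, for rotation invariant $\sigma$. Suppose that $|W_\sigma(\Phi_\lambda,g)|\ge\tau$ on a fraction $1/J$ of each sphere $|c|=t$, for $t$ in a fixed interval. Then
\begin{equation}\label{test}
\tau\lesssim\lambda^{n-n/p}J^{y}\|g\|_{h^q}.
\end{equation}

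\subsection{The third term}\label{third}
Take $\sigma$ as above, with nonnegative cutoffs equal to $1$ on $[1,2]$. Let $g=\Phi_\lambda(\cdot-b)$ with $|b|=\sqrt3$. By \eqref{equilateral}, $|k(0,b,c)|\gtrsim\lambda^{n+1/2}$ when the triangle is nearly equilateral and $\lambda|1-R^2|$ is small. This holds on a fraction $\sim1/\lambda$ of each sphere of radius near $\sqrt3$. Hence \eqref{test} gives
\[
\lambda^{m+n+1/2}\lesssim\lambda^{n-n/p}\lambda^y\lambda^{n-ny},
\]
that is, $\gamma\ge(n-1)y-n/2$.

\subsection{The second, fourth, and fifth terms}
Take $\sigma=\lambda^m\psi(|\xi|/\lambda)\psi(|\eta|/\lambda)$ with $\psi$ real and nonzero. Then
\[
W_\sigma\big(\Phi_\lambda,\Phi_\lambda(\cdot-b)\big)=\lambda^me^{i|D|}F_b,\qquad F_b=K_\lambda\cdot K_\lambda(\cdot-b).
\]
Fix $b_0$ with $|b_0|=2$, a small constant $c_0$, and a large constant $\mu_0$. For $\mu_0\le\mu\le\lambda^{1/2-C\eps}$, consider the plate
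\[
\Gamma=\{b:\ ||b|-2|\le c_0/\lambda,\ |b-b_0|\le c_0/\mu\},\qquad|\Gamma|\sim\lambda^{-1}\mu^{-(n-1)} .
\]

For $b\in\Gamma$, the unit spheres about $0$ and $b$ are nearly tangent. By the decay of $K_\lambda$, the function $F_b$ and its derivatives are negligible outside the ball of radius $\lambda^{-1/2+\eps}$ about $b/2$, and $\|F_b\|_{L^1}\lap\lambda^{(n+1)/2}$. Next, $\int F_b=K_\lambda*K_\lambda(b)$ is a value of the kernel of $e^{2i|D|}\psi(|D|/\lambda)^2$. By \eqref{bessel} after scaling, it has modulus $\sim\lambda^{(n+1)/2}$ and nearly constant argument on $\Gamma$.

Analytic continuation of the Poisson kernel shows that, for $|z|>1$, the kernel of $e^{i|D|}$ is a nonzero multiple of $(|z|^2-1)^{-(n+1)/2}$. Suppose that
\begin{equation}\label{shell}
1/\mu\le|c-b_0/2|-1\le2/\mu .
\end{equation}
As $z$ runs over the small ball about $b/2$, this kernel at $c-z$ has size $\mu^{(n+1)/2}$ and relative variation $O(\mu\lambda^{-1/2+\eps})$. If $C$ is large, it follows that
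\[
|e^{i|D|}F_b(c)|\sim(\lambda\mu)^{(n+1)/2},
\]
with nearly constant argument for $b\in\Gamma$. The set \eqref{shell} occupies a fraction $\sim1/\mu$ of each sphere $|c|=t$ with $1\le t\le3/2$.

With $g=\Phi_\lambda(\cdot-b_0)$, \eqref{test} gives
\[
\lambda^m(\lambda\mu)^{(n+1)/2}\lesssim\lambda^{n-n/p}\mu^y\lambda^{n-ny}.
\]
The choice $\mu=\mu_0$ yields $\gamma\ge n(y-1)$. The choice $\mu=\lambda^{1/2-C\eps}$, with $\eps\to0$, yields $\gamma\ge(n-1/2)y-(3n-1)/4$.

With $g=\Phi_\lambda*\mathbf 1_\Gamma$ and $1\le q\le2$, \eqref{test} gives
\[
\lambda^m(\lambda\mu)^{(n+1)/2}|\Gamma|\lesssim\lambda^{n-n/p}\mu^y|\Gamma|^y .
\]
The choice $\mu=\lambda^{1/2-C\eps}$ yields $\gamma\ge ny/2-(n+1)/4$. For $q\le1$ this term is at most the fourth. Theorem \ref{main} is now proved. \qed

\subsection{The plane}
Two more conditions are needed for Theorem \ref{plane}. First take $f=g=\overline{K_\lambda}$, with nonnegative cutoffs, and $\sigma$ as in Subsection \ref{first}. Then $W_\sigma(f,g)$ is $\lambda^{m+n}$ times another kernel of the form $K_\lambda$. By Lemma \ref{gauss},
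\[
\lambda^{m+n+(n+1)/2-1/r}\lesssim\lambda^{n+1-1/r},
\]
so $m\le-(n-1)/2$.

Next let $g_1,g_2$ be bounded by $1$ and supported in $B(0,3)$. By the symmetry of $k$, the integral $\int g_2\,T_0g_1$ equals $T(g_1,g_2)(0)$, with the cutoffs permuted. The local Bernstein inequality and \eqref{local} bound this by $C\lambda^{n/r-m}$. Proposition \ref{converse}, with $q=\infty$ and $s=1$, gives $m\le n/r-(n+1)/2$. For $n=2$, these are the first two conditions of Theorem \ref{plane}, whose proof is complete. \qed

\begin{rem}\label{endpoint}
Let $n\ge3$, $p\le1$, and $2n/(n+1)\le q<2$. Then \eqref{local} fails at $m=m_c(p,q)$ for some $\sigma$. Otherwise \eqref{weak} would hold with $\gamma=0$, so by Marcinkiewicz interpolation the $\cC_\lambda$ would be uniformly bounded on $L^s$ for $q<s<2$. By de Leeuw's theorem, the multipliers $\psi(|\xi|/\lambda)\widehat\chi(\lambda-|\xi|)$ would be uniformly bounded on $L^s(\R^2)$. Translate them by $\lambda v_j$, with $|v_j|=1$, and let $\lambda\to\infty$. As in Fefferman \cite{F}, this gives an $L^s(\ell^2)$ bound for the averages $\int\chi(t)f_j(x-tv_j)\,dt$. The Besicovitch construction of \cite{F} shows that no such bound holds for $s\ne2$.
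\end{rem}

\end{document}
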